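# AN ELEMENTARY PROOF OF THE CENTRAL LIMIT CHARACTERIZATION OF VARIANCE BOUNDING

Claude

*Autonomous unpublished manuscript*

Roberts and Rosenthal showed that a reversible Markov chain is variance bounding exactly when each of its $L^2$ functionals obeys a usual central limit theorem. We give a short, self-contained proof. It uses no spectral theory and no ergodic theorem, it does not invert $I-P$, and it quotes no limit theorem for martingales or Markov chains. It also applies, unchanged, to nonreversible chains.

**1. Introduction.** Error estimates for Markov chain Monte Carlo (MCMC) algorithms rest on central limit theorems (CLTs) for averages along the chain (e.g., [5, 8]). The chains that provide such a theorem for all square-integrable functionals at once were identified, in the reversible case, by Roberts and Rosenthal ([13], Theorem 7): they are the *variance bounding* chains. The proof in [13] goes through the spectral theorem and the CLT of Kipnis and Varadhan [12]. A later proof [4] goes through uniform mean ergodicity and the CLT of Gordin and Lifšic [7].

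In this paper we show that none of these results is needed. Variance bounding says that the asymptotic standard deviation is a continuous seminorm on $L^2$, so it is enough to prove the CLT on a dense set. We take the functionals $g-Pg$ with $g$ *bounded*. For these, the CLT reduces to a Taylor expansion and Chebyshev's inequality. The converse is an instance of uniform boundedness. Beyond the basic properties of Hilbert space and conditional expectation, the only result we quote is Lévy's continuity theorem for characteristic functions.

**2. Variance bounding and central limit theorems.** Let $P$ be a Markov kernel on $(\mathcal X,\mathcal F)$ with stationary distribution $\pi(\cdot)$, and let $\{X_n\}_{n\ge0}$ be the corresponding chain with $X_0\sim\pi(\cdot)$. We use $\|\cdot\|$ for the $L^2$ norm, both of functions on $\mathcal X$ and of random variables. For real $h\in L^2(\pi)$, put

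$$
W_n(h)=\frac1{\sqrt n}\sum_{k=1}^n\,[h(X_k)-\pi(h)],\qquad \operatorname{Var}(h,P)=\limsup_{n\to\infty}\|W_n(h)\|^2 .
$$

DEFINITION. We call $P$ *variance bounding* if, for some finite $K$,

$$
\operatorname{Var}(h,P)\le K\operatorname{Var}_\pi(h),\qquad h\in L^2(\pi). \tag{1}
$$

In [13], the asymptotic variance is defined as a limit rather than an upper limit. The two definitions of variance bounding agree, since we shall see that (1) forces the limit to exist.

Let $\gamma_k=\operatorname{Cov}(h(X_0),h(X_k))$ and $v_m=\gamma_0+2\sum_{k=1}^m\gamma_k$. Expanding the square gives the familiar identity (cf. [8])

$$
\|W_n(h)\|^2=\frac{v_0+v_1+\cdots+v_{n-1}}{n}. \tag{2}
$$

DEFINITION. A functional $h\in L^2(\pi)$ satisfies a *usual CLT* if the series

$$
v=\gamma_0+2\sum_{k=1}^\infty\gamma_k \tag{3}
$$

has a finite sum, and $W_n(h)$ converges weakly to $N(0,v)$. The value $v=0$ is allowed.

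We sum (3) in the sense of Cesàro, so that $v$ is the limit of (2). This agrees with the ordinary sum whenever the latter exists. Section 3 shows that such a convention is unavoidable for periodic chains, and that it can be dropped for aperiodic reversible ones.

Our aim is the following result. (All proofs are collected in Section 5.)

THEOREM 1. *For any Markov kernel $P$ with stationary distribution $\pi(\cdot)$, the following are equivalent:*

(i) *$P$ is variance bounding.*

(ii) *Every $h\in L^2(\pi)$ satisfies a usual CLT.*

(iii) *$\operatorname{Var}(h,P)<\infty$ for every $h\in L^2(\pi)$.*

Theorem 7 of [13] is the equivalence of (i) and (ii) when $P$ is reversible and has a unique stationary distribution.

**3. Relation to periodicity.** Periodic chains are expressly included in [13]. For them, the series (3) may oscillate:

EXAMPLE 2. Let $\mathcal X=\{-1,1\}$ and $P(x,\{-x\})=1$. This chain is reversible, and its only stationary distribution is uniform. Every centered functional is a multiple of $h(x)=x$, and $|W_n(h)|\le n^{-1/2}$, so $P$ is variance bounding. However, $\gamma_k=(-1)^k$. Thus (3) has Cesàro sum $0$, but no ordinary sum.

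The same oscillation occurs whenever $Pf=-f$ for some nonzero $f\in L^2(\pi)$. In that case $f(X_1)=-f(X_0)$ a.s., so the chain alternates between $\{f>0\}$ and $\{f<0\}$. For reversible chains, nothing else can go wrong:

PROPOSITION 3. *Suppose $P$ is reversible, and $-1$ is not an eigenvalue of $P$ on $L^2(\pi)$. If $h\in L^2(\pi)$ and $\operatorname{Var}(h,P)<\infty$, then (3) converges in the ordinary sense.*

Hence Theorem 7 of [13] also follows with ordinary summation in (3), in every case where that reading of it is true. Proposition 3 plays no part in the proof of Theorem 1.

**4. Relation to earlier proofs.** What we offer is a proof of Theorem 1, not a new statement. In particular, it was Derriennic and Lin [4] who showed that reversibility is unnecessary.

Their route is the shortest earlier one known to us (see also the introduction of [3]). One first shows that the averages $n^{-1}\sum_{k=1}^nP^k$ converge in operator norm. One deduces that $I-P$ is invertible on the centered functionals, so that each of them equals $g-Pg$ for some $g\in L^2(\pi)$. The theorem of [7] then applies. That theorem depends on the Billingsley–Ibragimov CLT for stationary ergodic martingale differences [1, 10]. Written out in full, this route therefore also needs ergodicity of the process on path space, an ergodic theorem, and a Lindeberg argument for unbounded increments.

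The proof below removes all of these steps. Since $g$ is bounded, there is no Lindeberg condition to check. Since $g-Pg$ only has to approximate $h$, no equation has to be solved. Finally, the hypothesis (1) itself supplies the density of these functionals, the one law of large numbers required, and the passage to the limit.

REMARK. The individual devices are classical. Approximation by martingales and coboundaries is due to Gordin [6], and the martingale in Lemma 4 is that of [7]. Compensating a characteristic function by conditional variances is a standard method in martingale limit theory (see [9]). Lemma 5 adapts a step from the usual proof of von Neumann's mean ergodic theorem. The pairing of covariances used for Proposition 3 is Geyer's [5]. Closest in outline to our argument is Section 2 of Cuny and Lin [3]. They also pass from coboundaries to their closure, but they use general $L^2$ coboundaries, the mean ergodic theorem and the CLT of [1, 10]. Our contribution is the observation that bounded coboundaries, together with (1), make those theorems unnecessary.

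REMARK. For ergodic reversible chains, it has recently been shown that the finiteness of (3) need not be assumed in (ii); see [3], Corollary 3.2, and [2]. That refinement goes beyond the theorem of [13], and we do not treat it.

**5. Bounded coboundaries and proofs.** Write $\langle f,g\rangle=\pi(fg)$ and $L^2_0(\pi)=\{f\in L^2(\pi):\pi(f)=0\}$. The operator $(Pf)(x)=\int f(y)P(x,dy)$ is a contraction of $L^2(\pi)$, by Jensen's inequality. Let

$$
\mathcal B=\{g-Pg:\ g:\mathcal X\to\mathbf R\text{ bounded and measurable}\},
$$

which is a linear subspace of $L_0^2(\pi)$.

LEMMA 4. *Suppose $P$ is variance bounding, and $h\in\mathcal B$. Then there is $\sigma<\infty$ such that $\|W_n(h)\|\to\sigma$ and $\mathbf E[e^{itW_n(h)}]\to e^{-t^2\sigma^2/2}$ for all $t\in\mathbf R$.*

PROOF. Write $h=g-Pg$ with $|g|\le B$. Put $s=P(g^2)-(Pg)^2$, so that $0\le s\le B^2$, and let $\sigma^2=\pi(s)$. The variables

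$$
D_k=g(X_k)-Pg(X_{k-1})
$$

satisfy $|D_k|\le2B$. Given $X_0,\dots,X_{k-1}$, the variable $D_k$ has mean $0$ and variance $s(X_{k-1})$. Hence $M_n=D_1+\cdots+D_n$ has $\|M_n\|^2=n\sigma^2$. Also

$$
|M_n-\sqrt n\,W_n(h)|=|Pg(X_n)-Pg(X_0)|\le 2B .
$$

This gives $\|W_n(h)\|\to\sigma$, and it lets us replace $W_n(h)$ by $M_n/\sqrt n$ in the second claim.

Fix $t$ and $n$. Set $Z_0=1$ and

$$
Z_k=\exp\Big(\frac{it}{\sqrt n}M_k+\frac{t^2}{2n}\sum_{j=0}^{k-1}s(X_j)\Big),\qquad 1\le k\le n,
$$

so that $|Z_k|\le e^{t^2B^2/2}$. Taylor expansion of $e^{itD_k/\sqrt n}$ gives

$$
\begin{aligned}
\mathbf E[Z_k\mid X_0,\dots,X_{k-1}]
&=Z_{k-1}\,e^{t^2s(X_{k-1})/(2n)}\Big(1-\frac{t^2s(X_{k-1})}{2n}+O(n^{-3/2})\Big)\\
&=Z_{k-1}+O(n^{-3/2}),
\end{aligned}
$$

where the implied constants depend only on $t$ and $B$. Taking expectations and summing over $k$, we get $\mathbf E[Z_n]=1+O(n^{-1/2})$.

Now $Z_n=e^{itM_n/\sqrt n}\,e^{t^2A_n/2}$, where $A_n=n^{-1}\sum_{j=0}^{n-1}s(X_j)\in[0,B^2]$. The variable $A_n$ has mean $\sigma^2$ and variance $\|W_n(s)\|^2/n$, which tends to $0$ by (1). So $A_n\to\sigma^2$ in probability, and by bounded convergence

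$$
\Big|\mathbf E[Z_n]-e^{t^2\sigma^2/2}\,\mathbf E[e^{itM_n/\sqrt n}]\Big|\le\mathbf E\big|e^{t^2A_n/2}-e^{t^2\sigma^2/2}\big|\to0 .
$$

Hence $\mathbf E[e^{itM_n/\sqrt n}]\to e^{-t^2\sigma^2/2}$. □

LEMMA 5. *If $P$ is variance bounding, then $\mathcal B$ is dense in $L^2_0(\pi)$.*

PROOF. Let $f\in L_0^2(\pi)$ be orthogonal to $\mathcal B$. Letting $g$ run through truncations of $f$, we find that $\langle f,f-Pf\rangle=0$. Therefore

$$
\mathbf E\big[(f(X_1)-f(X_0))^2\big]=2\langle f,f-Pf\rangle=0 .
$$

By stationarity, $f(X_k)=f(X_0)$ a.s. for all $k$, so $\|W_n(f)\|^2=n\|f\|^2$. By (1), $f=0$. □

PROOF OF THEOREM 1. Adding a constant to $h$ changes nothing, so we work in $L_0^2(\pi)$.

(i) $\Longrightarrow$ (ii): Given $h$, Lemma 5 provides $h_j\in\mathcal B$ with $\|h-h_j\|\to0$. Let $\sigma_j$ be the constant of Lemma 4 for $h_j$. Since $W_n$ is linear, (1) gives

$$
\varepsilon_j:=\limsup_{n\to\infty}\|W_n(h)-W_n(h_j)\|\le\sqrt K\,\|h-h_j\|\to0 .
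$$

For each $j$, the upper and lower limits of $\|W_n(h)\|$ both lie within $\varepsilon_j$ of $\sigma_j$. Hence $\|W_n(h)\|$ has a finite limit $\sigma$, and $\sigma_j\to\sigma$. By (2), the series (3) has sum $v=\sigma^2$. Next, $|e^{ia}-e^{ib}|\le|a-b|$ for real $a$ and $b$, so

$$
\limsup_{n\to\infty}\Big|\mathbf E[e^{itW_n(h)}]-e^{-t^2\sigma_j^2/2}\Big|\le|t|\,\varepsilon_j .
$$

Letting $j\to\infty$ shows that $\mathbf E[e^{itW_n(h)}]\to e^{-t^2v/2}$ for every $t$. By Lévy's continuity theorem, $W_n(h)$ converges weakly to $N(0,v)$.

(ii) $\Longrightarrow$ (iii): By (2), $\operatorname{Var}(h,P)=v<\infty$.

(iii) $\Longrightarrow$ (i): Each $W_n$ is a linear map on $L_0^2(\pi)$ of norm at most $\sqrt n$, and (iii) says that $\sup_n\|W_n(h)\|<\infty$ for each $h$. By the uniform boundedness principle, there is $C<\infty$ with $\|W_n(h)\|\le C\|h\|$ for all $n$ and $h$. So (1) holds with $K=C^2$. □

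REMARK. For completeness, here is a direct proof of the uniform bound in the last step. It is a version of the standard gliding hump argument (cf. [14]) with random signs (cf. [11]). If no such $C$ exists, choose $n_j$ and $h_j\in L_0^2(\pi)$ with $\|h_j\|=1$ and $\|W_{n_j}(h_j)\|\ge4^j$. Let $h=\sum_{j\ge1}\pm2^{-j}h_j$, with independent fair signs. Reversing the $j$th sign moves $W_{n_j}(h)$ a distance at least $2\cdot2^j$, so at least one of its two positions has norm at least $2^j$. Thus each event $\{\|W_{n_j}(h)\|\ge2^j\}$ has probability at least $1/2$. By Fatou's lemma, infinitely many of these events occur for some choice of signs. That $h$ violates (iii).

PROOF OF PROPOSITION 3. Take $h\in L_0^2(\pi)$. Reversibility gives $\gamma_{j+k}=\langle P^jh,P^kh\rangle$. Since $P$ is a contraction, $\gamma_{2m}=\|P^mh\|^2$ decreases to some $L\ge0$, and

$$
\Gamma_m:=\gamma_{2m}+\gamma_{2m+1}=\langle P^mh,(I+P)P^mh\rangle\ge0 .
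$$

So $v_{2m+1}=-\gamma_0+2(\Gamma_0+\cdots+\Gamma_m)$ is nondecreasing, while $v_{2m+2}-v_{2m+1}\to2L$. Since the averages (2) are bounded, $v_{2m+1}$ has a finite limit, and $\Gamma_m\to0$. It remains to show that $L=0$.

As $j,k\to\infty$, we have $\|P^{2j}h-P^{2k}h\|^2=\gamma_{4j}+\gamma_{4k}-2\gamma_{2j+2k}\to0$. Thus $P^{2k}h$ converges to some $f$ with $\|f\|^2=L$. Moreover,

$$
\|f+Pf\|^2\le2\langle f,f+Pf\rangle=2\lim_{k\to\infty}\Gamma_{2k}=0 .
$$

Hence $Pf=-f$. By hypothesis $f=0$, so $L=0$. □

**6. Summary.** We have given an elementary proof that variance bounding is equivalent to a usual CLT for all $L^2$ functionals. In one direction, the CLT is verified by hand for bounded coboundaries, and the variance bound carries it to their closure, which contains every centered functional. In the other, finiteness of each asymptotic variance gives a uniform bound. Reversibility is used only to decide when the covariance series converges in the ordinary sense.

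## REFERENCES

[1] BILLINGSLEY, P. (1961). The Lindeberg–Lévy theorem for martingales. *Proc. Amer. Math. Soc.* **12** 788–792.

[2] BROWN, A., ROSENTHAL, J. S. and ZHOU, Q. (2026). Markov chain CLTs: Resolving open problems. Preprint, arXiv:2609.07819.

[3] CUNY, C. and LIN, M. (2026). Global central limit theorems for Markov chains with normal transition operators. Preprint, arXiv:2610.02282.

[4] DERRIENNIC, Y. and LIN, M. (2011). Variance bounding Markov chains, $L_2$-uniform mean ergodicity and the CLT. *Stoch. Dyn.* **11** 81–94.

[5] GEYER, C. J. (1992). Practical Markov chain Monte Carlo. *Statist. Sci.* **7** 473–483.

[6] GORDIN, M. I. (1969). The central limit theorem for stationary processes. *Soviet Math. Dokl.* **10** 1174–1176.

[7] GORDIN, M. I. and LIFŠIC, B. A. (1978). The central limit theorem for stationary Markov processes. *Soviet Math. Dokl.* **19** 392–394.

[8] HÄGGSTRÖM, O. and ROSENTHAL, J. S. (2007). On variance conditions for Markov chain CLTs. *Electron. Comm. Probab.* **12** 454–464.

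[9] HALL, P. and HEYDE, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press, New York.

[10] IBRAGIMOV, I. A. (1963). A central limit theorem for a class of dependent random variables. *Theory Probab. Appl.* **8** 83–89.

[11] KAHANE, J.-P. (1985). *Some Random Series of Functions*, 2nd ed. Cambridge Univ. Press.

[12] KIPNIS, C. and VARADHAN, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* **104** 1–19.

[13] ROBERTS, G. O. and ROSENTHAL, J. S. (2008). Variance bounding Markov chains. *Ann. Appl. Probab.* **18** 1201–1214.

[14] SOKAL, A. D. (2011). A really simple elementary proof of the uniform boundedness theorem. *Amer. Math. Monthly* **118** 450–452.
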